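# A Short Proof of the Last-Iterate Rates of Adaptively Perturbed Mirror Descent

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a short, self-contained proof of the last-iterate convergence rates that Abe, Ariu, Sakamoto and Iwasaki obtained for Adaptively Perturbed Mirror Descent (APMD) in smooth monotone games. We compare the iterates with a single deterministic sequence, the exact proximal point sequence from the same initial profile. With full feedback, the comparison is a triangle inequality. With noisy feedback, it is one scalar recursion. The resulting bounds imply the original $\mathcal O(\ln T/\sqrt T)$ and $\mathcal O(\ln T/T^{1/10})$ theorems, including their explicit constants. They also show that a shorter update interval gives the rate $\mathcal O(T^{-1/6})$ under noise.

## 1 Introduction

This study concerns learning Nash equilibria in monotone games, a class that contains concave-convex games and zero-sum polymatrix games. Plain gradient dynamics can cycle in such games. One therefore seeks *last-iterate convergence*, meaning that the profile actually played approaches equilibrium.

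One remedy is to penalize each player's distance from an anchor, or *slingshot*, strategy, and to move the anchor to the current strategy at regular intervals. Perolat et al. (2021) and Abe et al. (2023) proved asymptotic convergence for schemes of this kind. Abe et al. (2024) introduced APMD and proved rates for its Euclidean version. Their Theorem 4.1 gives $\mathcal O(\ln T/\sqrt T)$ with full feedback, and their Theorem 4.5 gives $\mathcal O(\ln T/T^{1/10})$ with noisy feedback.

Their proof follows the distance from each slingshot profile to the equilibrium of the game perturbed around it. These distances are shown to be almost decreasing, and the sum of their squares is bounded. Both estimates carry error terms, which are then controlled separately for each feedback model.

We avoid these estimates. If every perturbed game were solved exactly, the slingshot profiles would follow the proximal point method, whose rate has a classical proof of a few lines (Brézis and Lions, 1978). The gap function is Lipschitz, so it is enough to show that APMD stays near that exact sequence.

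We make three contributions. First, we prove the full feedback theorem in this way, for a larger range of parameters and for every horizon. Second, we prove the noisy feedback theorem by measuring every iterate directly against the exact sequence, so that no randomly perturbed game is analyzed. Finally, the same bound removes the logarithm from the noisy rate and gives $\mathcal O(T^{-1/6})$ when the update interval is retuned. Sections 3.2, 4.2 and 4.4 contain the whole proof. Apart from basic properties of the Euclidean projection, it uses only Brouwer's fixed point theorem.

## 2 Preliminaries

**Monotone games.** Each player $i\in\{1,\dots,N\}$ has a nonempty compact convex strategy set $\mathcal X_i\subseteq\mathbb R^{d_i}$ and a differentiable payoff $v_i$ on $\mathcal X=\prod_i\mathcal X_i$. Write $V(\pi)=(\nabla_{\pi_i}v_i(\pi))_{i}$. We assume that for all $\pi,\pi'\in\mathcal X$,

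$$\langle V(\pi)-V(\pi'),\pi-\pi'\rangle\le0,\qquad \|V(\pi)-V(\pi')\|\le L\|\pi-\pi'\|.$$

**Nash equilibrium and gap function.** We measure progress by

$$\mathrm{GAP}(\pi)=\max_{x\in\mathcal X}\langle V(\pi),x-\pi\rangle .$$

This function is nonnegative, and its zeros are the Nash equilibria.

**Problem setting.** Play starts from a fixed $\pi^0\in\mathcal X$. At iteration $t\ge0$, player $i$ observes the $i$-th block of $V(\pi^t)+\xi^t$. *Full feedback* means $\xi^t=0$. *Noisy feedback* means $\mathbb E[\xi_i^t\mid\mathcal F_t]=0$ and $\mathbb E[\|\xi_i^t\|^2\mid\mathcal F_t]\le C^2$, where $\mathcal F_t$ is generated by the observations before iteration $t$.

**Other notations.** All norms are Euclidean. Let $D$ be the diameter of $\mathcal X$, and let $\zeta$ bound $\|V\|$ on $\mathcal X$. The projection onto $\mathcal X$ is denoted by $P$. It is nonexpansive, and a point $p\in\mathcal X$ equals $P(z)$ exactly when $\langle z-p,x-p\rangle\le0$ for all $x\in\mathcal X$.

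## 3 Adaptively Perturbed Mirror Descent

### 3.1 Update Rule

Fix a perturbation strength $\mu>0$ and an integer update interval $T_\sigma\ge1$. *Epoch* $k\ge0$ consists of the iterations $kT_\sigma\le t<(k+1)T_\sigma$, and its slingshot profile is $\sigma^k=\pi^{kT_\sigma}$. In both rate theorems of Abe et al. (2024), the Bregman divergence and the perturbation are $\frac12\|\cdot-\cdot\|^2$. The players' updates in epoch $k$ then combine into

$$\pi^{t+1}=P\Big(\pi^t+\eta_t\big(V(\pi^t)+\xi^t-\mu(\pi^t-\sigma^k)\big)\Big),\tag{1}$$

where $\eta_t>0$ is the learning rate. For a horizon $T\ge1$, we write

$$K=\lceil T/T_\sigma\rceil,\qquad \tau=T-(K-1)T_\sigma\in\{1,\dots,T_\sigma\}.$$

Thus $\pi^T$ is reached after $\tau$ steps of epoch $K-1$.

### 3.2 Stationary Points

Call $p\in\mathcal X$ a *stationary point* for $\sigma\in\mathcal X$ if

$$\langle V(p)-\mu(p-\sigma),\,x-p\rangle\le0\quad\text{for all }x\in\mathcal X.\tag{2}$$

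For each $\eta>0$, this is equivalent to

$$p=P\Big(p+\eta\big(V(p)-\mu(p-\sigma)\big)\Big).\tag{3}$$

By Brouwer's theorem, every continuous map from $\mathcal X$ to itself has a fixed point, so (3) has a solution. The same argument with $\mu=0$ gives a Nash equilibrium $\pi^*$. For any $\mu$, condition (2) holds with $p=\sigma=\pi^*$.

Let $p,p'$ be stationary points for $\sigma,\sigma'$. Add (2) for $p$ at $x=p'$ to (2) for $p'$ at $x=p$. Monotonicity then gives $\langle p-p',(\sigma-p)-(\sigma'-p')\rangle\ge0$. The two vectors in this product sum to $\sigma-\sigma'$, so

$$\|p-p'\|^2+\|(\sigma-p)-(\sigma'-p')\|^2\le\|\sigma-\sigma'\|^2.\tag{4}$$

Hence each $\sigma$ has a unique stationary point $J\sigma$, the map $J$ is nonexpansive, and $J\pi^*=\pi^*$.

Finally, we compare (1) with (3), taking $\eta=\eta_t$. Since $P$ is nonexpansive, for every $y\in\mathcal X$ and every $t$ in epoch $k$,

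$$\|\pi^{t+1}-Jy\|\le\big\|(1-\eta_t\mu)\,u+\eta_t\mu\,w+\eta_t\,g+\eta_t\,\xi^t\big\|,\tag{5}$$

where

$$u=\pi^t-Jy,\qquad w=\sigma^k-y,\qquad g=V(\pi^t)-V(Jy).$$

The assumptions on $V$ give $\langle u,g\rangle\le0$ and $\|g\|\le L\|u\|$.

## 4 Last-Iterate Convergence Rates

### 4.1 Full Feedback Setting

**Theorem 4.1.** *Assume full feedback, a constant learning rate $\eta_t=\eta\in\big(0,\frac{\mu}{\mu^2+L^2}\big]$, and $T_\sigma\ge\frac{3\ln T}{\eta\mu}$. Then*

$$\mathrm{GAP}(\pi^T)\le4D\big((\mu+L)D+\zeta\big)\sqrt{\frac{T_\sigma}{T}}.$$

*In particular, if also $T_\sigma=\Theta(\ln T)$, then $\mathrm{GAP}(\pi^T)=\mathcal O\big(\sqrt{\ln T/T}\big)$.*

The formal version of the original theorem assumes $\eta<\frac{2\mu}{3\mu^2+8L^2}$ and a larger lower bound on $T_\sigma$. Appendix A checks that Theorem 4.1 implies it.

### 4.2 Proof of Theorem 4.1

**(1) Convergence rate of the exact sequence.** Define

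$$y^0=\pi^0,\qquad y^{k+1}=Jy^k.$$

This sequence does not depend on the learning rates, the update interval or the noise.

**Lemma 4.2.** $\|y^K-y^{K-1}\|\le D/\sqrt K$.

*Proof.* Inequality (4) with $\sigma=y^k$ and $\sigma'=\pi^*$ gives

$$\|y^{k+1}-y^k\|^2\le\|y^k-\pi^*\|^2-\|y^{k+1}-\pi^*\|^2.$$

So the squared lengths of the first $K$ steps sum to at most $D^2$. Since $J$ is nonexpansive, the last of these steps is the shortest. ∎

**(2) The gap function near the exact sequence.**

**Lemma 4.3.** *For every $\pi\in\mathcal X$,*

$$\mathrm{GAP}(\pi)\le\frac{\mu D^2}{\sqrt K}+(LD+\zeta)\,\|\pi-y^K\|.$$

*Proof.* For $x\in\mathcal X$,

$$\langle V(\pi),x-\pi\rangle=\langle V(y^K),x-y^K\rangle+\langle V(y^K),y^K-\pi\rangle+\langle V(\pi)-V(y^K),x-\pi\rangle.$$

By (2) and Lemma 4.2, the first term is at most $\mu\langle y^K-y^{K-1},x-y^K\rangle\le\mu D^2/\sqrt K$. The other two are at most $\zeta\|\pi-y^K\|$ and $LD\|\pi-y^K\|$. ∎

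**(3) Distance from the iterates to the exact sequence.** Take $y=\sigma^k$ in (5), so that $w=0$. Since $\xi^t=0$, $\eta\mu\le1$ and $\eta(\mu^2+L^2)\le\mu$, squaring gives

$$\|\pi^{t+1}-J\sigma^k\|^2\le\big((1-\eta\mu)^2+\eta^2L^2\big)\|u\|^2\le(1-\eta\mu)\,\|\pi^t-J\sigma^k\|^2.\tag{6}$$

A complete epoch therefore ends with $\|\sigma^{k+1}-J\sigma^k\|\le De^{-\eta\mu T_\sigma/2}\le DT^{-3/2}$. Since $J$ is nonexpansive,

$$\|\sigma^{k+1}-y^{k+1}\|\le DT^{-3/2}+\|\sigma^k-y^k\|.$$

As $\sigma^0=y^0$ and $K\le T$, we obtain $\|\sigma^{K-1}-y^{K-1}\|\le KDT^{-3/2}\le D/\sqrt K$.

Now consider the four points

$$\sigma^{K-1},\quad y^{K-1},\quad y^K,\quad J\sigma^{K-1}.$$

Consecutive points are within $D/\sqrt K$ of each other, by the bound just proved, Lemma 4.2 and nonexpansiveness, respectively. By (6),

$$\|\pi^T-J\sigma^{K-1}\|\le\|\sigma^{K-1}-J\sigma^{K-1}\|\le3D/\sqrt K,$$

and so $\|\pi^T-y^K\|\le4D/\sqrt K$. Lemma 4.3 and $K\ge T/T_\sigma$ complete the proof. ∎

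### 4.3 Noisy Feedback Setting

We use the learning rates of Abe et al. (2024), which restart in every epoch:

$$\kappa=\frac\mu2,\qquad\theta=\frac{3\mu^2+8L^2}{2\mu},\qquad h_s=\frac1{\kappa s+2\theta},\qquad\eta_{kT_\sigma+s}=h_s\quad(0\le s<T_\sigma).$$

**Theorem 4.4.** *Assume noisy feedback and these learning rates, and let $B=2\theta D^2+NC^2/\kappa$. For all $T,T_\sigma\ge1$,*

$$\mathbb E[\mathrm{GAP}(\pi^T)]\le\frac{\mu D^2}{\sqrt K}+(LD+\zeta)\sqrt{B\big((K-1)h_{T_\sigma}+h_\tau\big)}.\tag{7}$$

*If $T=KT_\sigma$, this bound is $\mathcal O\big(\sqrt{T_\sigma/T}+\sqrt T/T_\sigma\big)$. It is then $\mathcal O(T^{-1/10})$ for $T_\sigma=\Theta(T^{4/5})$, and $\mathcal O(T^{-1/6})$ for $T_\sigma=\Theta(T^{2/3})$.*

The original proof also takes $T$ to be the end of an epoch, since it identifies $\pi^T$ with the last slingshot profile. By (7), the weaker condition $\tau\ge T^{1/5}$ already suffices for the rate $T^{-1/10}$.

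Some condition on $\tau$ is necessary, because the learning rate restarts. Consider one player with $\mathcal X=[-1,1]$, $v(\pi)=-\pi^2/2$, $\mu=L=1$, and independent uniform signs as noise. If $\tau=1$, then $\pi^T=(10\pi^{T-1}+\xi^{T-1})/11$. Hence $\mathbb E[\mathrm{GAP}(\pi^T)]\ge\mathbb E|\pi^T|\ge1/11$, however large $T$ is.

### 4.4 Proof of Theorem 4.4

Lemma 4.3 does not involve the feedback, so we only need to bound $\mathbb E\|\pi^T-y^K\|^2$. This time we take $y=y^k$ in (5), so that $u=\pi^t-y^{k+1}$ and $w=\sigma^k-y^k$.

We have $\eta_t\mu\le\mu/(2\theta)<1$, $\|w\|\le D$ and $\|g\|\le LD$. Convexity of $\|\cdot\|^2$ and $\langle u,g\rangle\le0$ give

$$\|(1-\eta_t\mu)u+\eta_t\mu w+\eta_tg\|^2\le(1-\eta_t\mu)\|u\|^2+\eta_t\mu\|w\|^2+\eta_t^2(2\mu L+L^2)D^2.$$

The vectors $u,w,g$ are $\mathcal F_t$-measurable, so the noise in (5) adds at most $\eta_t^2NC^2$ to the expected square. Since $2\mu L+L^2\le\mu^2+2L^2\le2\theta\kappa$, the two terms of order $\eta_t^2$ total at most $\kappa B\eta_t^2$. Therefore the numbers

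$$a_s=\mathbb E\|\pi^{kT_\sigma+s}-y^{k+1}\|^2-\mathbb E\|\sigma^k-y^k\|^2\qquad(0\le s\le T_\sigma)$$

satisfy

$$a_{s+1}\le(1-2\kappa h_s)\,a_s+\kappa Bh_s^2\qquad(0\le s<T_\sigma).$$

We claim that $a_s\le Bh_s$. Indeed, $a_0\le D^2\le Bh_0$, and $a_s\le Bh_s$ implies

$$a_{s+1}\le Bh_s(1-\kappa h_s)\le\frac{Bh_s}{1+\kappa h_s}=Bh_{s+1}.$$

Apply the claim with $s=T_\sigma$ in epochs $0,\dots,K-2$ and with $s=\tau$ in epoch $K-1$. The sum telescopes, and $\sigma^0=y^0$, so

$$\mathbb E\|\pi^T-y^K\|^2\le B\big((K-1)h_{T_\sigma}+h_\tau\big).$$

Lemma 4.3 and Jensen's inequality give (7). If $T=KT_\sigma$, the right side of the last display is at most $BT/(\kappa T_\sigma^2)$, which yields the stated rates. ∎

## 5 Related Literature

The map $J$ is the resolvent of a monotone operator, and $(y^k)$ is the proximal point sequence of Martinet (1970) and Rockafellar (1976). Inequality (4) is the standard firm nonexpansiveness of resolvents, and Lemma 4.2 goes back to Brézis and Lions (1978). The contraction (6), the addition of errors along a nonexpansive iteration, and the induction for harmonic learning rates are also classical. Liang et al. (2016) give residual bounds for general inexact nonexpansive iterations. In games, Cui and Shanbhag (2021) approximate resolvents by an inner stochastic approximation loop, and Isobe et al. (2025) treat regularized mirror descent with anchor updates as an approximate proximal point method for mean field games.

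The closest technique is the comparison of a stochastic method with a deterministic reference sequence. Sohrabi et al. (2026), Zheng et al. (2026), and Kim and Alacaoglu (2026) use it for methods with a fixed anchor. Cortild et al. (2026) use it for stochastic Krasnoselskii–Mann iterations. In those works the reference is the same algorithm run without noise. For APMD, the analysis of that run is the full feedback theorem itself. We use the exact proximal sequence instead, which serves both feedback models. The point specific to APMD is that (5) contains a convex combination of the current error $u$ and the slingshot error $w$. The mean squared error inherited from earlier epochs is therefore never amplified.

From Abe et al. (2024) we keep the stationary points, the learning rates, the use of a contraction within an epoch under full feedback, and the three-term decomposition in Lemma 4.3. Their estimates along the inexact slingshot sequence (Lemmas 4.4, 4.7 and E.2–E.4 there) and their use of the tangent residual are no longer needed. They also prove within-epoch estimates and asymptotic results for other divergences, which we do not treat.

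Faster rates are known for other algorithms. Abe et al. (2025) add a term to the perturbation and obtain $\tilde{\mathcal O}(1/T)$ with full feedback and $\tilde{\mathcal O}(T^{-1/7})$ with noise, using an approximately decreasing potential function. Under noise, Ito et al. (2026) reach $\mathcal O(T^{-1/4})$ when the horizon is known, and Kim and Alacaoglu (2026) reach it without that knowledge. Our exponent $1/6$ thus improves the guarantee for APMD, but not the best known rate for the problem.

## 6 Conclusion

Both last-iterate rates of APMD follow from the fact that its iterates stay close to the exact proximal point sequence. The argument depends on the nonexpansiveness of $P$ and $J$ in the Euclidean norm. Whether a similar comparison gives rates for Kullback–Leibler perturbations is a question for future work.

## Appendix A. Comparison with the Formal Theorems

Abe et al. (2024) state their rates with explicit constants as Theorems B.1 and B.6. Their strong convexity parameter $\rho$ equals $1$ in this setting. We check here that our bounds imply those statements. The proofs above do not use this appendix.

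### A.1 Full Feedback Setting

Theorem B.1 assumes $\eta<\frac{2\mu}{3\mu^2+8L^2}$ and $T_\sigma=c\max(H,1)$, where $c\ge1$ and

$$H=\frac{6\ln T+2\ln64}{\ln\big(2/(2-\eta\mu)\big)}.$$

The first assumption implies $\eta\le\frac{\mu}{\mu^2+L^2}$. Since $\ln\frac2{2-x}\le x$ on $[0,1]$, the second implies $T_\sigma\ge\frac{6\ln T}{\eta\mu}$. So Theorem 4.1 applies. The bound in Theorem B.1 is

$$\frac{2\sqrt2\,c\,(H+1)\big((\mu+L)D+\zeta\big)}{\sqrt T}\sqrt{D\Big(8D+\frac\zeta\mu\Big)}\;\ge\;8D\big((\mu+L)D+\zeta\big)\frac{T_\sigma}{\sqrt T},$$

which is at least the bound in Theorem 4.1.

### A.2 Noisy Feedback Setting

Theorem B.6 takes $T_\sigma=c\,(T^{4/5}+2)$ with $c\ge1$, and its proof takes $T=KT_\sigma$. Put $b=2\theta/\kappa\ge6$. After some nonnegative terms are dropped, its bound becomes

$$T^{-1/10}\left(\sqrt{6c}\,\mu D^2+(LD+\zeta)\sqrt{(b-1)D^2+\frac{NC^2}{\kappa^2}\ln\Big(1+\frac Tb\Big)}\right).$$

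Since $T_\sigma\le3cT^{4/5}$, the right side of (7) is at most

$$T^{-1/10}\left(\sqrt{3c}\,\mu D^2+(LD+\zeta)\sqrt{\lambda bD^2+\lambda\frac{NC^2}{\kappa^2}}\right),\qquad\lambda=\frac{KT^{1/5}}{T_\sigma+b}.$$

From $T_\sigma\ge T^{4/5}$ we get $KT^{1/5}\le T^{2/5}\le\sqrt{T_\sigma}$. Hence $\lambda\le\frac12$, which gives $\lambda b\le b-1$. Also,

$$\lambda\le\frac{T_\sigma}{T_\sigma+b}\le\frac T{T+b}\le\ln\Big(1+\frac Tb\Big).$$

So (7) implies the bound of Theorem B.6 term by term.
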